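\documentclass[a4paper,reprint,onecolumn,notitlepage,aip,nofootinbib]{revtex4-1}
\usepackage[left=1.5cm,right=1.5cm,top=1cm,bottom=1.5cm,includeheadfoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tgtermes}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks=true]{hyperref}
\bibpunct{[}{]}{;}{n}{}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\densset}{\mathscr{I}}
\newcommand{\psiset}{\mathscr{W}}
\newcommand{\X}{\mathscr{X}}
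\newcommand{\Xpos}{\mathscr{X}_{>0}}
\newcommand{\DMset}{\mathscr{D}}
\newcommand{\FDM}{F^\beta_\mathrm{DM}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of \texorpdfstring{$v$}{v}-representability on a one-dimensional torus at elevated temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sutter \textit{et al} [\textit{J.\ Phys.\ A: Math.\ Theor.} \textbf{59}, 055201 (2026)] proved that for $N$ interacting fermions on the one-dimensional torus, the Gibbs densities of potentials in $H^{-1}$ are exactly the strictly positive $H^1$ functions with integral $N$. The potential is unique up to a constant, and the thermal universal functional is G\^ateaux differentiable precisely at these densities. We give a short, self-contained proof under the same hypotheses. It rests on the Gibbs variational principle with a quadratic remainder, which follows from $\log t\leq t-1$. Applied to two potentials, this inequality gives uniqueness. If the two differ by a delta distribution, it gives positivity of the density. Applied to a potential supplied by the Hahn--Banach theorem, it gives existence and differentiability together. No minimizing sequence, weak limit or semi-continuity argument is needed.
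\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Density-functional theory (DFT) describes a many-particle system through its one-particle density. That the density determines the external potential was shown by Hohenberg and Kohn~\cite{HK} for ground states and by Mermin~\cite{Mermin} for thermal equilibrium. Their arguments leave open which densities come from a potential at all. This is the $v$-representability problem. It matters for the method of Kohn and Sham~\cite{KS}, where one density has to be produced both with and without interaction.

At positive temperature, the problem was solved by Chayes, Chayes and Lieb~\cite{CCL} for classical particles and by Chayes, Chayes and Ruskai~\cite{CCR} for quantum lattice systems. M\'ehats and Pinaud~\cite{MP} treated one quantum particle on the one-dimensional torus. By compactness and penalization, they showed that a strictly positive density in the Sobolev space $H^1$ comes from a potential in $H^{-1}$. For $N$ interacting fermions on the torus, Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz proved $v$-representability with the same pair of spaces, first at zero temperature~\cite{Sutter24} and then at elevated temperatures~\cite{Sutter26}. The main result of the second work is the following theorem, whose terms are defined in Sections~\ref{sec:setting} and~\ref{sec:Gibbs}.

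\vspace{.75em}
\noindent\fbox{\parbox{0.985\textwidth}{\vspace{-.5em}
\begin{theorem}[Sutter \textit{et al}~\cite{Sutter26}]\label{th:main}
Fix a particle number $N\geq 1$, an inverse temperature $\beta>0$ and an interaction $W$ that obeys the KLMN condition~\eqref{eq:KLMN}. Let
\begin{subequations}
\begin{align}
\Xpos&=\{\rho\in H^1(\T)\mid \smallint\rho=N,\ \rho(x)>0\text{ for all }x\in\T\},\label{eq:Xpos}\\
\X^*&=\{[v]=v+\R\mid v=f+\nabla g,\ f,g\in L^2(\T)\},\label{eq:Xstar}
\end{align}
\end{subequations}
and let $\rho_v$ be the density of the Gibbs state of the self-adjoint Hamiltonian $H_v=-\frac12\Delta+W+\sum_{j=1}^N v(x_j)$.
\begin{enumerate}[label=(\roman*)]
\item For every $[v]\in\X^*$ the Gibbs state exists and $\rho_v\in\Xpos$.
\item For every $\rho\in\Xpos$ there is exactly one $[v]\in\X^*$ with $\rho_v=\rho$.
\item The thermal universal functional $\FDM$ is G\^ateaux differentiable at $\rho$ if and only if $\rho\in\Xpos$. Its derivative at $\rho_v$ is $-[v]$.
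\end{enumerate}
\end{theorem}
\vspace{-.5em}}}
\vspace{.75em}

The proof in Ref.~\cite{Sutter26} is the only one we know in this generality. It takes a subgradient $-v$ of $\FDM$ at $\rho$, and its main effort goes into showing that the constrained search defining $\FDM(\rho)$ has a minimizer. For this, a weak-$*$ limit of density matrices is extracted. A semi-continuity theorem for the relative entropy~\cite{LS} and a rescaling argument show that no trace is lost, and a truncation argument identifies the density of the limit. The $H^1$ regularity of Gibbs densities takes a second compactness argument, and their positivity is obtained from Sobolev traces of the eigenfunctions.

Here we remove all of these steps, mainly through two observations. First, the constrained search does not have to be solved. The free energy of any state with density $\rho$ exceeds that of the Gibbs state by at least a fixed multiple of $\|\rho-\rho_v\|_{L^1}^2$, so the subgradient inequality already forces $\rho=\rho_v$. Second, positivity is a special case of the inequality that proves uniqueness. A repulsive delta potential at $x$ strictly lowers the density at $x$, so the density cannot have been zero there.

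The ingredients are known, and our contribution is the way they are combined. From Refs.~\cite{Sutter24,Sutter26} we keep the setting and the idea that a convex functional has a supporting potential at each point of the open set $\Xpos$. The remainder estimate is a variant of the quantum Pinsker inequality~\cite{HOT,CL}, a standard tool for passing from free energies to states. The comparison of two potentials is Mermin's~\cite{Mermin}. A delta potential placed at a node was used by Carvalho Corso~\cite[Th.~2.8]{Corso} to show that uniqueness fails for excited states, and our positivity proof is that observation in reverse.

We first fix the setting and prove two estimates for pure states (Section~\ref{sec:setting}). We then construct the Gibbs state and prove the remainder estimate (Section~\ref{sec:Gibbs}). From it we derive uniqueness and positivity (Section~\ref{sec:unique}), followed by existence and differentiability (Section~\ref{sec:existence}). The proof of Theorem~\ref{th:main} is assembled at the end (Section~\ref{sec:summary}). Beyond basic facts on Sobolev functions and Hilbert-space operators, we use only the KLMN theorem, the min-max principle and the Hahn--Banach theorem. Each is stated where it is applied.

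\begin{table}[h]
\caption{Notation}
\begin{tabular}{ll}
\toprule
Symbol & Description\\
\midrule
$\psiset$, $\DMset$ & wave functions and density matrices, normalized and of finite kinetic energy\\
$\X$, $\X_0$ & real $H^1$ functions with integral $N$ and $0$, respectively\\
$\Xpos$, $\X^*$ & strictly positive densities and potentials modulo constants, Eqs.~\eqref{eq:Xpos} and \eqref{eq:Xstar}\\
$\Omega^\beta_v(\Gamma)$ & Helmholtz free energy of $\Gamma$, Eq.~\eqref{eq:free}\\
$\FDM$ & thermal universal functional, Eq.~\eqref{eq:F}\\
$\Gamma_v$, $\rho_v$, $\Omega^\beta(v)$ & Gibbs state, its density and its free energy, Lemma~\ref{lem:Gibbs}\\
\bottomrule
\end{tabular}
\end{table}

\section{Setting on the one-dimensional torus}\label{sec:setting}

Let $\T=\R/\Z$. Densities and potentials are real. We write $\X$ and $\X_0$ for the sets of functions in $H^1(\T)$ with integral $N$ and $0$, respectively. The dual $H^{-1}(\T)$ of $H^1(\T)$ consists of the distributions $v=f+\nabla g$ with $f,g\in L^2(\T)$, which act by $\langle v,\varphi\rangle=\int(f\varphi-g\nabla\varphi)$. Since $H^1(\T)=\X_0\oplus\R$, the space $\X^*$ is the dual of $\X_0$. In particular, $[v]=[w]$ if and only if $v-w$ vanishes on $\X_0$. The continuous embedding $H^1(\T)\hookrightarrow C^0(\T)$ shows that the convex set $\Xpos$ is open in $\X$ and that each point evaluation $\delta_x$ belongs to $H^{-1}(\T)$.

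The Hilbert space is $\Hil=(L^2_\C(\T)\otimes\C^2)^{\wedge N}$. The kinetic energy $T=-\frac12\Delta$ has as form domain $Q$ the functions in $\Hil$ with square-integrable first derivatives, and $\psiset$ is the set of $\Psi\in Q$ with $\|\Psi\|_\Hil=1$. We abbreviate the value $\langle\Psi,A\Psi\rangle$ of a quadratic form by $A(\Psi)$, so that $T(\Psi)=\frac12\sum_j\|\nabla_j\Psi\|_\Hil^2$. The density of $\Psi$ is
\begin{equation}
\rho_\Psi(x)=N\int|\Psi(x,y)|^2\dd y,
\end{equation}
where $y$ collects $x_2,\dots,x_N$ and all spins. The interaction is any symmetric form $W$ on $Q$ for which there are $0\leq a<1$ and $b\geq0$ with
\begin{equation}\label{eq:KLMN}
|W(\Psi)|\leq aT(\Psi)+b\qquad\text{for all }\Psi\in\psiset.
\end{equation}

We need two standard estimates. The first starts from the Cauchy--Schwarz argument of Ref.~\cite{HO}, and the second is the construction of Harriman~\cite{Harriman} and Lieb~\cite{Lieb}. Versions for the torus appear in Ref.~\cite{Sutter24}.

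\begin{lemma}\label{lem:pure}
The following two statements hold.
\begin{enumerate}[label=(\roman*)]
\item There is a constant $C_N$ such that $\|\rho_\Psi\|_{H^1}\leq C_N(1+T(\Psi))^{3/4}$ for all $\Psi\in\psiset$.
\item Each $\rho\in\Xpos$ is the density of some $\Phi_\rho\in\psiset$, which can be chosen so that $\rho\mapsto T(\Phi_\rho)$ is locally bounded on $\Xpos$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\rho=\rho_\Psi$ and $\tau(x)=N\int|\nabla_1\Psi(x,y)|^2\dd y$, so that $\int\rho=N$ and $\int\tau=2T(\Psi)$. The weak derivative $\nabla\rho=2N\operatorname{Re}\int\overline\Psi\,\nabla_1\Psi\dd y$ obeys $|\nabla\rho|^2\leq4\rho\tau$ by the Cauchy--Schwarz inequality. The claim follows from
\begin{equation}
\|\rho\|_{L^\infty}\leq N+\|\nabla\rho\|_{L^1}\leq N+\sqrt{8NT(\Psi)}
\qquad\text{and}\qquad
\|\rho\|_{H^1}^2\leq\|\rho\|_{L^\infty}\bigl(N+8T(\Psi)\bigr).
\end{equation}
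(ii) Let $\theta(x)=N^{-1}\int_0^x\rho$. The orbitals $\sqrt{\rho/N}\,\e^{2\pi\ii k\theta}$, $k=0,\dots,N-1$, are periodic $H^1$ functions, and the substitution $x\mapsto\theta(x)$ shows that they are orthonormal. Their Slater determinant $\Phi_\rho$, with all spins up, has density $\rho$ and
\begin{equation}
T(\Phi_\rho)=\frac18\int\frac{|\nabla\rho|^2}{\rho}+\frac{2\pi^2}{N^3}\sum_{k=0}^{N-1}k^2\int\rho^3 .
\end{equation}
This is locally bounded because $\min\rho$ and $\max\rho$ depend continuously on $\rho\in H^1(\T)$.
\end{proof}

For $v\in H^{-1}(\T)$, the potential $V=\sum_jv(x_j)$ is the symmetric form $V(\Psi)=\langle v,\rho_\Psi\rangle$ on $Q$. As the exponent in Lemma~\ref{lem:pure}(i) is below $1$, we have $|V(\Psi)|\leq\epsilon T(\Psi)+C_{\epsilon,v}$ on $\psiset$ for every $\epsilon>0$. Thus $W+V$ obeys Eq.~\eqref{eq:KLMN} with new constants $a'<1$ and $b'$. The KLMN theorem~\cite[Th.~X.17]{RS} says that under this condition $T+W+V$ is the form of a unique self-adjoint operator $H_v$ with form domain $Q$. It satisfies
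\begin{equation}\label{eq:comparison}
(1-a')T-b'\leq H_v\leq(1+a')T+b'.
\end{equation}

\section{Helmholtz free energy and the remainder estimate}\label{sec:Gibbs}

Let $\DMset$ be the set of density matrices $\Gamma=\sum_kq_k|\phi_k\rangle\langle\phi_k|$ with finitely or countably many orthonormal $\phi_k\in\psiset$, where $q_k>0$, $\sum_kq_k=1$ and $\sum_kq_kT(\phi_k)<\infty$. By Lemma~\ref{lem:pure}(i), the series for the density $\rho_\Gamma=\sum_kq_k\rho_{\phi_k}$ converges absolutely in $H^1(\T)$. Hence
\begin{equation}\label{eq:regular}
\rho_\Gamma\in\X\quad\text{and}\quad\rho_\Gamma\geq0\qquad\text{for all }\Gamma\in\DMset.
\end{equation}
The Helmholtz free energy $\Tr\{\Gamma(H_v+\beta^{-1}\log\Gamma)\}$ is
\begin{equation}\label{eq:free}
\Omega^\beta_v(\Gamma)=\sum_kq_kH_v(\phi_k)+\beta^{-1}\sum_kq_k\log q_k=\Omega^\beta_0(\Gamma)+\langle v,\rho_\Gamma\rangle.
\end{equation}
The first sum converges absolutely by Eq.~\eqref{eq:comparison}. The second has non-positive terms, and Proposition~\ref{prop:remainder} will show that it is finite. On the set $\densset=\{\rho\in\X\mid\rho\geq0,\ \sqrt\rho\in H^1(\T)\}$, which contains $\Xpos$, the thermal universal functional is
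\begin{equation}\label{eq:F}
\FDM(\rho)=\inf\{\Omega^\beta_0(\Gamma)\mid\Gamma\in\DMset,\ \rho_\Gamma=\rho\},
\end{equation}
and $\FDM=\infty$ on $\X\setminus\densset$. It is G\^ateaux differentiable at $\rho\in\X$ with derivative $[u]\in\X^*$ if it is finite at $\rho$ and $t^{-1}(\FDM(\rho+th)-\FDM(\rho))\to\langle u,h\rangle$ as $t\to0$ for every $h\in\X_0$.

\begin{lemma}\label{lem:Gibbs}
For every $v\in H^{-1}(\T)$, the partition function $Z(v)=\Tr\{\e^{-\beta H_v}\}$ is finite. The Gibbs state $\Gamma_v=\e^{-\beta H_v}/Z(v)$ lies in $\DMset$, and its free energy $\Omega^\beta_v(\Gamma_v)$ equals $\Omega^\beta(v):=-\beta^{-1}\log Z(v)$.
\end{lemma}

\begin{proof}
The operator $T$ is diagonal in the basis of plane-wave determinants. Its eigenvalues $\mu_1\leq\mu_2\leq\dots$ therefore obey $\sum_j\e^{-s\mu_j}\leq(2\sum_{n\in\Z}\e^{-2\pi^2sn^2})^N<\infty$ for all $s>0$. By the min-max principle~\cite[Th.~XIII.2 and XIII.64]{RS}, the lower bound in Eq.~\eqref{eq:comparison} implies that $H_v$ has an orthonormal basis of eigenvectors $\psi_j\in\psiset$ with eigenvalues $\lambda_j\geq(1-a')\mu_j-b'$. So $\sum_j\e^{-s\lambda_j}<\infty$ for all $s>0$.

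The choice $s=\beta$ gives $Z(v)<\infty$. With $p_j=\e^{-\beta\lambda_j}/Z(v)$, the choice $s=\beta/2$ gives $\sum_jp_j|\lambda_j|<\infty$. Since $(1-a')T(\psi_j)\leq\lambda_j+b'$, we get $\Gamma_v=\sum_jp_j|\psi_j\rangle\langle\psi_j|\in\DMset$. The value of the free energy follows from
\begin{equation}\label{eq:log}
-\log p_j=\beta\bigl(\lambda_j-\Omega^\beta(v)\bigr).
\end{equation}
\end{proof}

The state $\Gamma_v$ and its density $\rho_v=\rho_{\Gamma_v}$ depend only on $[v]$. The next estimate is the only property of the entropy that we use. Its first inequality is a known lower bound for the relative entropy, see Carlen and Lieb~\cite{CL}, and its second comes from the easy half of the Powers--St{\o}rmer inequality~\cite{PS}. We prove both, writing $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

\begin{proposition}\label{prop:remainder}
Let $\kappa=(4\beta N^2)^{-1}$. For all $v\in H^{-1}(\T)$ and $\Gamma\in\DMset$,
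\begin{equation}\label{eq:remainder}
\Omega^\beta_v(\Gamma)-\Omega^\beta(v)\;\geq\;\beta^{-1}\bigl\|\sqrt\Gamma-\sqrt{\Gamma_v}\bigr\|_\HS^2\;\geq\;\kappa\,\|\rho_\Gamma-\rho_v\|_{L^1}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $A=\sqrt\Gamma$, $B=\sqrt{\Gamma_v}$ and $m_{jk}=|\langle\psi_j,\phi_k\rangle|^2$. Then $\|A\|_\HS=\|B\|_\HS=1$, $\sum_jm_{jk}=1$ and $H_v(\phi_k)=\sum_jm_{jk}\lambda_j$. Using Eq.~\eqref{eq:log} and then $\log t\leq t-1$ with $t=\sqrt{p_j/q_k}$, we find for each $k$
\begin{equation}
\beta q_k\bigl(H_v(\phi_k)-\Omega^\beta(v)\bigr)+q_k\log q_k=\sum_jm_{jk}\,q_k\log\frac{q_k}{p_j}\geq2q_k-2\sum_jm_{jk}\sqrt{p_jq_k}.
\end{equation}
Summing over $k$ gives $\beta(\Omega^\beta_v(\Gamma)-\Omega^\beta(v))\geq2-2\Tr\{AB\}=\|A-B\|_\HS^2$.

For the second inequality, let $M$ be multiplication by $\sum_{j=1}^Nf(x_j)$ with $f=\sgn(\rho_\Gamma-\rho_v)$. Then $\|M\|\leq N$, and the Cauchy--Schwarz inequality gives
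\begin{equation}
\|\rho_\Gamma-\rho_v\|_{L^1}=\Tr\{M(A^2-B^2)\}=\Tr\{MA(A-B)\}+\Tr\{M(A-B)B\}\leq2N\|A-B\|_\HS .
\end{equation}
\end{proof}

\begin{remark}
In Ref.~\cite{Sutter26}, the states in Eq.~\eqref{eq:F} are required to have finite entropy instead of finite kinetic energy. This defines the same functional. Indeed, finite kinetic energy implies finite entropy by Eq.~\eqref{eq:remainder}, while a state with finite entropy and infinite kinetic energy has free energy $+\infty$ by Eq.~\eqref{eq:comparison}.
\end{remark}

\section{Uniqueness of the potential and positivity of the density}\label{sec:unique}

Both properties come from Mermin's inequality~\cite{Mermin}, which we need for distributional potentials.

\begin{theorem}\label{th:monotone}
For all $v,w\in H^{-1}(\T)$ with $[v]\neq[w]$,
\begin{equation}\label{eq:monotone}
\langle w-v,\rho_v-\rho_w\rangle>0 .
\end{equation}
Consequently, the map $[v]\mapsto\rho_v$ is injective and takes its values in $\Xpos$.
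\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:free},
\begin{equation}
\langle w-v,\rho_v-\rho_w\rangle=\bigl(\Omega^\beta_w(\Gamma_v)-\Omega^\beta(w)\bigr)+\bigl(\Omega^\beta_v(\Gamma_w)-\Omega^\beta(v)\bigr).
\end{equation}
By Proposition~\ref{prop:remainder}, this is strictly positive unless $\Gamma_v=\Gamma_w$. In that case, taking logarithms gives $H_v-\Omega^\beta(v)=H_w-\Omega^\beta(w)$. Evaluating both forms on $\Phi_\rho$ shows that $\langle w-v,\rho\rangle$ is constant on the non-empty open subset $\Xpos$ of $\X$. Then $w-v$ vanishes on $\X_0$, contrary to $[v]\neq[w]$. This proves Eq.~\eqref{eq:monotone} and with it injectivity.

Now fix $x\in\T$. The distribution $\delta_x$ is not constant, so we may take $w=v+\delta_x$. Equations~\eqref{eq:regular} and~\eqref{eq:monotone} give $\rho_v\in\X$ and
\begin{equation}\label{eq:positive}
\rho_v(x)>\rho_{v+\delta_x}(x)\geq0 .
\end{equation}
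As $x$ was arbitrary, $\rho_v\in\Xpos$.
\end{proof}

\section{Existence of the potential and G\^ateaux differentiability}\label{sec:existence}

Proposition~\ref{prop:remainder} provides, for each $v$, a convex function that lies below $\FDM$ and touches it at $\rho_v$. To the supremum of these functions we apply the textbook construction of subgradients from directional derivatives (see, e.g., Ref.~\cite[Ch.~1]{Phelps}). It uses the Hahn--Banach theorem~\cite[Th.~III.5]{RS} in the following form. If $D$ is a positively homogeneous, subadditive real function on a real vector space and $h_0$ is a vector, then there is a linear functional $\ell\leq D$ with $\ell(h_0)=D(h_0)$.

\begin{theorem}\label{th:existence}
Every $\rho\in\Xpos$ equals $\rho_v$ for some $v\in H^{-1}(\T)$, and $\FDM$ is G\^ateaux differentiable at $\rho$ with derivative $-[v]$.
\end{theorem}

\begin{proof}
For $\sigma\in\Xpos$ define
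\begin{equation}\label{eq:G}
G(\sigma)=\sup_{v\in H^{-1}(\T)}\Bigl\{\Omega^\beta(v)-\langle v,\sigma\rangle+\kappa\|\sigma-\rho_v\|_{L^1}^2\Bigr\}.
\end{equation}
As a supremum of convex functions, $G$ is convex. Proposition~\ref{prop:remainder} and the trial state $|\Phi_\sigma\rangle\langle\Phi_\sigma|$ give
\begin{equation}
G(\sigma)\leq\FDM(\sigma)\leq(1+a)T(\Phi_\sigma)+b .
\end{equation}
So $G$ is finite and, by Lemma~\ref{lem:pure}(ii), locally bounded above. Each $\rho_v$ lies in $\Xpos$ by Theorem~\ref{th:monotone}, and the trial state $\Gamma_v$ gives $\FDM(\rho_v)\leq\Omega^\beta(v)-\langle v,\rho_v\rangle\leq G(\rho_v)$. Hence
\begin{equation}\label{eq:touch}
G(\rho_v)=\FDM(\rho_v)=\Omega^\beta(v)-\langle v,\rho_v\rangle .
\end{equation}

Fix $\rho\in\Xpos$. For $h\in\X_0$, the function $t\mapsto G(\rho+th)$ is finite and convex on an open interval around $0$, so it has a finite right derivative $D(h)$ at $0$. The function $D$ is positively homogeneous. It is subadditive because $2G(\rho+t(h+h'))\leq G(\rho+2th)+G(\rho+2th')$ for small $t$. Convexity also gives
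\begin{equation}\label{eq:secant}
D(\sigma-\rho)\leq G(\sigma)-G(\rho)\qquad\text{for all }\sigma\in\Xpos .
\end{equation}

Given $h_0\in\X_0$, choose a linear functional $\ell\leq D$ on $\X_0$ with $\ell(h_0)=D(h_0)$. By Eq.~\eqref{eq:secant}, $\ell$ is bounded above near $0$ and thus continuous. So $\ell=-\langle v,\cdot\rangle$ for some $v\in H^{-1}(\T)$. We now use Eq.~\eqref{eq:G}, then $\ell\leq D$ and Eq.~\eqref{eq:secant} at $\sigma=\rho_v$, and finally Eq.~\eqref{eq:touch}:
\begin{equation}\label{eq:squeeze}
\Omega^\beta(v)+\kappa\|\rho-\rho_v\|_{L^1}^2\;\leq\;G(\rho)+\langle v,\rho\rangle\;\leq\;G(\rho_v)+\langle v,\rho_v\rangle\;=\;\Omega^\beta(v).
\end{equation}
Therefore $\rho=\rho_v$.

By Theorem~\ref{th:monotone}, the class $[v]$ is determined by $\rho$ and so does not depend on $h_0$. Thus $D(h)=-\langle v,h\rangle$ for all $h\in\X_0$, and the left derivative $-D(-h)$ has the same value. This says that $G$ has the G\^ateaux derivative $-[v]$ at $\rho$. Finally, every point of $\Xpos$ has just been shown to be a Gibbs density, so Eq.~\eqref{eq:touch} gives $G=\FDM$ on this open set.
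\end{proof}

\section{Summary and outlook}\label{sec:summary}

It remains to combine the results and to rule out differentiability outside $\Xpos$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:Gibbs} and Theorem~\ref{th:monotone} give (i) and the uniqueness in (ii). Theorem~\ref{th:existence} gives the existence in (ii) and the derivative of $\FDM$ on $\Xpos$. If $\rho\in\X\setminus\Xpos$, pick $x_0$ with $\rho(x_0)\leq0$ and let $h(x)=-\cos(2\pi(x-x_0))$, which lies in $\X_0$. For every $t>0$ the continuous function $\rho+th$ is negative at $x_0$, so $\FDM(\rho+th)=\infty$. Hence $\FDM$ is not G\^ateaux differentiable at $\rho$, which completes (iii).
\end{proof}

In comparison with Ref.~\cite{Sutter26}, the single line~\eqref{eq:squeeze} replaces the construction of the constrained minimizer (Section~V there), Eq.~\eqref{eq:positive} replaces the trace argument (Section~VI), and the absolutely convergent series behind Eq.~\eqref{eq:regular} replaces the compactness argument for regularity (Appendix~B). The remainder estimate adds little work, since the computation that proves it also proves the Gibbs variational principle, which both approaches need. Two inputs of the original proof now come out as consequences. The functional $\FDM$ is convex on $\Xpos$ because it equals $G$, and by Eq.~\eqref{eq:touch} the constrained search at $\rho_v$ is attained by $\Gamma_v$.

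The dimension enters only through Lemma~\ref{lem:pure} and the embedding $H^1(\T)\hookrightarrow C^0(\T)$. The embedding fails in higher dimensions, where the positive densities no longer form an open set in $H^1$ and point evaluations are no longer in $H^{-1}$. An extension to that case would therefore need new ideas.

\begin{thebibliography}{99}
\bibitem{HK} P.~Hohenberg and W.~Kohn, ``Inhomogeneous electron gas,'' Phys.\ Rev.\ \textbf{136}, B864 (1964).
\bibitem{Mermin} N.~D.~Mermin, ``Thermal properties of the inhomogeneous electron gas,'' Phys.\ Rev.\ \textbf{137}, A1441 (1965).
\bibitem{KS} W.~Kohn and L.~J.~Sham, ``Self-consistent equations including exchange and correlation effects,'' Phys.\ Rev.\ \textbf{140}, A1133 (1965).
\bibitem{CCL} J.~T.~Chayes, L.~Chayes, and E.~H.~Lieb, ``The inverse problem in classical statistical mechanics,'' Commun.\ Math.\ Phys.\ \textbf{93}, 57 (1984).
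\bibitem{CCR} J.~T.~Chayes, L.~Chayes, and M.~B.~Ruskai, ``Density functional approach to quantum lattice systems,'' J.\ Stat.\ Phys.\ \textbf{38}, 497 (1985).
\bibitem{MP} F.~M\'ehats and O.~Pinaud, ``An inverse problem in quantum statistical physics,'' J.\ Stat.\ Phys.\ \textbf{140}, 565 (2010), arXiv:1002.1453.
\bibitem{Sutter24} S.~M.~Sutter, M.~Penz, M.~Ruggenthaler, R.~van Leeuwen, and K.~J.~H.~Giesbertz, ``Solution of the $v$-representability problem on a one-dimensional torus,'' J.\ Phys.\ A: Math.\ Theor.\ \textbf{57}, 475202 (2024), arXiv:2312.07225.
\bibitem{Sutter26} S.~M.~Sutter, M.~Penz, M.~Ruggenthaler, R.~van Leeuwen, and K.~J.~H.~Giesbertz, ``$v$-representability on a one-dimensional torus at elevated temperatures,'' J.\ Phys.\ A: Math.\ Theor.\ \textbf{59}, 055201 (2026), arXiv:2508.07784. Section numbers refer to the arXiv version.
\bibitem{LS} L.~Lami and M.~E.~Shirokov, ``Attainability and lower semi-continuity of the relative entropy of entanglement and variations on the theme,'' Ann.\ Henri Poincar\'e \textbf{24}, 4069 (2023).
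\bibitem{HOT} F.~Hiai, M.~Ohya, and M.~Tsukada, ``Sufficiency, KMS condition and relative entropy in von Neumann algebras,'' Pacific J.\ Math.\ \textbf{96}, 99 (1981).
\bibitem{CL} E.~A.~Carlen and E.~H.~Lieb, ``Remainder terms for some quantum entropy inequalities,'' J.\ Math.\ Phys.\ \textbf{55}, 042201 (2014), arXiv:1402.3840.
\bibitem{Corso} T.~Carvalho Corso, ``$v$-representability and Hohenberg--Kohn theorem for non-interacting Schr\"odinger operators with distributional potentials in the one-dimensional torus,'' arXiv:2501.13513 (2025).
\bibitem{HO} M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, ``\,`Schr\"odinger inequalities' and asymptotic behavior of the electron density of atoms and molecules,'' Phys.\ Rev.\ A \textbf{16}, 1782 (1977).
\bibitem{Harriman} J.~E.~Harriman, ``Orthonormal orbitals for the representation of an arbitrary density,'' Phys.\ Rev.\ A \textbf{24}, 680 (1981).
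\bibitem{Lieb} E.~H.~Lieb, ``Density functionals for Coulomb systems,'' Int.\ J.\ Quantum Chem.\ \textbf{24}, 243 (1983).
\bibitem{RS} M.~Reed and B.~Simon, \textit{Methods of Modern Mathematical Physics}, Vols.~I, II and IV (Academic Press, 1980, 1975 and 1978).
\bibitem{PS} R.~T.~Powers and E.~St{\o}rmer, ``Free states of the canonical anticommutation relations,'' Commun.\ Math.\ Phys.\ \textbf{16}, 1 (1970).
\bibitem{Phelps} R.~R.~Phelps, \textit{Convex Functions, Monotone Operators and Differentiability}, 2nd ed., Lecture Notes in Mathematics 1364 (Springer, 1993).
\end{thebibliography}
\end{document}
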